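\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pr}[1]{\mathbb{P}^{#1}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\wa}{\widehat{\alpha}}
\newcommand{\wrho}{\widehat{\rho}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[Irrational Waldschmidt constants]{Irrational Waldschmidt constants of points in $\pr2$ over $\QQ$ and over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The recent proof of Nagata's conjecture shows that the Waldschmidt constant of a finite set of points of $\pr2$ can be irrational. The points in question are very general, so this says nothing about points whose coordinates are algebraic numbers or lie in a finite field. We show that irrational values occur over every algebraically closed field, both for the Waldschmidt constant and for the asymptotic resurgence. We write down twelve points with small integer coordinates whose Waldschmidt constant is $(28+\sqrt{10})/9$. In every positive characteristic we find $24$ points over a finite field with Waldschmidt constant $(30+3\sqrt2)/7$ and asymptotic resurgence $(10-\sqrt2)/7$.
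\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Nagata \cite{Na} and Waldschmidt \cite{W} were led, by quite different problems, to ask for the least degree of a form vanishing to order $m$ at each point of a finite set $Z$. This degree grows linearly with $m$, and its rate of growth is now called the Waldschmidt constant $\wa(Z)$. A closely related number is the asymptotic resurgence $\wrho(Z)$, which measures which large symbolic powers of the ideal of $Z$ are contained in which ordinary powers \cite{BH}, \cite{GHV}. Both are defined as limits of rational numbers, and it was long unknown whether either can be irrational for points of $\pr2$; see \cite{H2} for a survey of these invariants.

Over a large enough field this question has now been answered. Nagata's conjecture, which gives $\wa(Z)=\sqrt n$ for $n\ge10$ very general points, was proved over the complex numbers in \cite{OAI} (see also \cite{Te}) and in all characteristics in \cite{It} and \cite{Ma}. Irrational nef rays on very general blow-ups had been found in \cite{CMR}, and irrational Seshadri constants in \cite{LU}. However, very general points are chosen outside a countable union of proper closed subsets of the space of configurations. Such a union may contain every configuration defined over $\overline\QQ$ or over $\overline{\mathbb F}_p$. Finite fields pose a further difficulty. Curves are usually ruled out by arranging that some line bundle of degree $0$ has infinite order, and over a finite field there are no such line bundles. Totaro \cite{To} showed that finite generation can fail for nine points over a finite field, but nine points always have a rational Waldschmidt constant (Proposition \ref{nine}). To our knowledge, no set of points of $\pr2$ over a number field or a finite field was known to have irrational $\wa$ or $\wrho$.

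In this paper we show that such sets exist over $\QQ$ and in every positive characteristic. We prove in Theorem \ref{twelve} that the twelve points
\begin{equation}\label{points}
\begin{gathered}
(1:0:0),\quad (0:1:0),\quad (2:-3:\pm1),\quad (3:-7:\pm1),\\
(7:17:\pm1),\quad (8:13:\pm1),\quad (11:9:\pm1)
\end{gathered}
\end{equation}
have
$$\wa=\frac{28+\sqrt{10}}9\qquad\hbox{and}\qquad \wrho=\frac{56-2\sqrt{10}}{43}.$$
In Theorem \ref{anyfield} we prove that over every algebraically closed field, and so over some finite field of each characteristic, there are $15$ points with $\wa=(32+\sqrt7)/9$, and there are $24$ points with
$$\wa=\frac{30+3\sqrt2}7\qquad\hbox{and}\qquad \wrho=\frac{10-\sqrt2}7.$$
Irrational Waldschmidt constants of points in $\pr N$, for all $N\ge2$ and over the same fields, follow easily (Remark \ref{higher}). The proofs need no machine computation. Our three constants are slightly smaller than $\sqrt{12}$, $\sqrt{15}$ and $\sqrt{24}$, so we do not obtain Nagata's inequality at algebraic points. We also make no claim about the ordinary, non-asymptotic, resurgence.

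We now describe the method and its antecedents. Blowing up ten points of a cubic gives a surface on which every class of square zero orthogonal to the canonical class is, up to sign, nef unless a $(-2)$-curve prevents it. This is well known (see \cite{H1} and \cite{CMR}). By itself it does not give what we want, since points on a cubic have a rational Waldschmidt constant. We therefore arrange that such a surface is the resolved \emph{quotient} of the blow-up of $Z$ by a reflection group, with some points of $Z$ on the mirrors. Those points count with half weight on the quotient, and this is what makes the answer irrational. Quotients by reflection groups were used to study Waldschmidt constants in \cite{BDH}, and dihedral orbits appear in \cite{LU}.

It then remains to exclude infinitely many possible $(-2)$-curves. As in \cite{H1} and \cite[Section 5]{GHM}, we control these by prescribing the restriction map to the Picard group of the anticanonical curve. Over a finite field this map has finite image in degree $0$, so a great many $(-2)$-classes are in its kernel. But a certain binary quadratic form takes only finitely many values, all nonzero, on the classes that matter. Hence a single congruence removes them all. This is a finite analogue of McMullen's placement of points on a cubic according to an eigenvector \cite{Mc}.

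\section{Background}\label{background}

Throughout, $k$ is an algebraically closed field and $R=k[x,y,z]$. Let $Z\subset\pr2$ be a nonempty finite set with ideal $I=I(Z)$. The symbolic power $I^{(m)}$ is generated by the forms of multiplicity at least $m$ at each point of $Z$. Writing $\alpha(J)$ for the least degree of a nonzero form in $J$, we set
$$\wa(Z)=\inf_{m\ge1}\frac{\alpha(I^{(m)})}m=\lim_{m\to\infty}\frac{\alpha(I^{(m)})}m$$
and
$$\wrho(Z)=\sup\Big\{\frac mn \ \Big|\ I^{(mt)}\not\subseteq I^{nt}\hbox{ for all }t\gg0\Big\}.$$
Neither number changes if it is computed over a subfield containing the coordinates of the points.

The following is a slight variant of \cite[Theorem 1.2]{GHV}.

\begin{lem}\label{resurgence}
Suppose that $\alpha(I)=\kappa$ and that the forms in $I_\kappa$ define $Z$ as a scheme. Then $\wrho(Z)=\kappa/\wa(Z)$.
\end{lem}

\begin{proof}
If $m\wa(Z)<n\kappa$, then $\alpha(I^{(mt)})<nt\kappa=\alpha(I^{nt})$ for $t\gg0$, so containment fails.

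Suppose that $m\wa(Z)>n\kappa$. Then $m>n$, since $\wa(Z)\le\kappa$. Let $J$ be the ideal generated by $I_\kappa$. The saturation of $J^j$ is $I^{(j)}$. By \cite{CHT} there is a constant $c$ with $\reg(J^j)\le\kappa j+c$ for all $j$, so $J^j$ and $I^{(j)}$ agree in degrees at least $\kappa j+c$. For $t\gg0$, every nonzero form in $I^{(mt)}$ has degree at least $mt\wa(Z)\ge\kappa nt+c$. Such a form lies in $I^{(nt)}$, and hence in $J^{nt}\subseteq I^{nt}$.
\end{proof}

To check the hypotheses of Lemma \ref{resurgence} we will use the Cayley--Bacharach theorem in the following form; see \cite{DGO} or \cite[Theorem CB7]{EGH}.

\begin{thm}\label{CB}
Let $\Gamma\subset\pr2$ be a complete intersection of two curves of degree $\kappa$, and let $\Gamma'$ and $\Gamma''$ be subschemes residual to each other in $\Gamma$. Then for $0\le t\le2\kappa-3$ we have
$$\dim I(\Gamma')_t-\dim I(\Gamma)_t=h^1(\pr2,\Ic_{\Gamma''}(2\kappa-3-t)).$$
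\end{thm}

The next result is not needed for our constructions. It shows that an example must have at least ten points and cannot lie on a cubic.

\begin{prop}\label{nine}
If $\wa(Z)\le3$, then $\wa(Z)$ is rational.
\end{prop}

\begin{proof}
We may assume that $\wa(Z)<3$. Let $X$ be the blow-up of $Z$, let $L$ be the pullback of a line, and let $E$ be the sum of the exceptional curves. The class $M=\wa(Z)L-E$ is pseudoeffective and not big. Thus its Zariski decomposition \cite[Section 7-3]{KMM} is $M=P+N$, with $P$ nef, $N$ an effective real divisor, and $P^2=P\cdot N=0$.

If $P=0$, then $\wa(Z)$ is the least $t$ for which $tL-E$ is a nonnegative combination of the components of $N$. This is a linear program with rational data, so $\wa(Z)$ is rational.

If $P\ne0$, then $\wa(Z)=(P\cdot E)/(P\cdot L)$, and it is enough to show that $P$ is proportional to a rational class. Suppose it is not, and let $V$ be the smallest subspace of $\Pic(X)\otimes\mathbb R$ which is defined over $\QQ$ and contains $P$. The rational subspace $V\cap V^\perp$ is totally isotropic, so it has dimension at most $1$ and cannot contain $P$. Since $K_X\cdot P=(\wa(Z)-3)L\cdot P<0$, we can therefore choose $e\in V$ with $K_X\cdot P<2e\cdot P<0$. By Kronecker's theorem there are integral classes $F_i=t_iP+e_i$ with $t_i\to\infty$ and $e_i\to e$. Then
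$$\chi(F_i)=\tfrac12t_i(2e_i\cdot P-K_X\cdot P)+O(1)$$
tends to infinity, while $h^2(X,F_i)=0$ for large $i$ because $(K_X-F_i)\cdot L<0$. So for large $i$ the class $F_i$ is effective and $P\cdot F_i<0$, which is impossible.
\end{proof}

\section{Orbits of a Reflection Group}\label{orbits}

We will use two groups $G$ acting linearly on $R$.
\begin{itemize}
\item[{\bf I.}] $G$ has order $2$ and is generated by $(x,y,z)\mapsto(x,y,-z-\epsilon x)$. Here either $\epsilon=1$, or $\epsilon=0$ and $\Char(k)\ne2$. Then $R^G=k[x,y,w]$ with $w=z(z+\epsilon x)$. We put $\kappa=4$ and $\delta=8$.
\item[{\bf II.}] $G$ is the group of all permutations of $x,y,z$. Then $R^G=k[u,v,w]$ with $u=x+y+z$, $v=xy+xz+yz$ and $w=xyz$. We put $\kappa=\delta=6$.
\end{itemize}
Let $\pi:\pr2\to Y=\operatorname{Proj}R^G$ be the quotient map. Thus $Y$ is $\mathbb P(1,1,2)$ or $\mathbb P(1,2,3)$, and $\pi$ is finite and flat of degree $|G|$ over the smooth locus of $Y$. In any characteristic the singularities of $Y$ are of type $A_1$ or $A_2$, and $\omega_Y=\Oc_Y(-\kappa)$. So the minimal resolution $\widetilde Y$ is a smooth rational surface whose anticanonical class is the pullback of $\Oc_Y(\kappa)$. This class is nef and has square $\delta$.

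\begin{defn}
A smooth point of $Y$ is \emph{free} if it has $|G|$ preimages. A smooth point $q$ of $Y$ is a \emph{mirror point} if there are local parameters $f,g$ at $q$ such that, at each preimage of $q$, the functions $\pi^*f$ and $\pi^*g$ have orders $1$ and $2$ and have coprime initial forms. We call the tangent direction of $g=0$ the \emph{mirror direction} at $q$.
\end{defn}

The map $\pi$ is \'etale over a free point. The fiber over a mirror point consists of $|G|/2$ points, each of length $2$.

\begin{example}\label{mirrors}
In case I the point $(0:1:0)$ is a mirror point, with $f=x$ and $g=w$ in the chart $y=1$. If $\epsilon=0$, then so is $(1:0:0)$, by symmetry.

In case II let $a\in k$ with $3a\ne1$, and let $q(a)$ be the image of $(a:a:1-2a)$. In the chart $u=1$ this is the point $(v,w)=(2a-3a^2,a^2-2a^3)$. Take
$$f=v-2a+3a^2,\qquad g_a=w-av+a^2-a^3=(x-a)(y-a)(z-a).$$
In the local coordinates $x'=x-a$ and $y'=y-a$, the initial forms of these functions are $(1-3a)(x'+y')$ and $(1-3a)x'y'$. So $q(a)$ is a mirror point, and its mirror direction has slope $a$.
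\end{example}

Now suppose that we are given the following data:
\begin{itemize}
\item an integral curve $D\subset Y$, defined by a form in $R^G_\kappa$, which avoids the singular points of $Y$;
\item distinct smooth points $p_1,\dots,p_r,q_1,\dots,q_s$ of $D$, with $r+2s=\delta+1$, such that each $p_i$ is free, and each $q_j$ is a mirror point at which $D$ is tangent to the mirror direction.
\end{itemize}
Let $Z\subset\pr2$ be the set of all preimages of the $p_i$ and the $q_j$. Let $\tau'<\tau$ be the roots of
$$\varphi(T)=\frac{(2T-1)^2}r+\frac{2(1-T)^2}s-\frac1\delta.$$
We consider only the three triples $(\delta,r,s)$ in Table \ref{cases}. For each of them
\begin{equation}\label{ineq}
0<r+s-\delta\tau<\tfrac12<\tau.
\end{equation}

\begin{table}[ht]
\[
\begin{array}{cccccc}
G&(\delta,r,s)&|Z|&\varphi\hbox{ up to a constant}&\tau&r+s-\delta\tau\\
\hline
\hbox{I}&(8,5,2)&12&72T^2-112T+43&(28+\sqrt{10})/36&(7-2\sqrt{10})/9\\
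\hbox{I}&(8,7,1)&15&144T^2-256T+113&(32+\sqrt7)/36&(8-2\sqrt7)/9\\
\hbox{II}&(6,3,2)&24&14T^2-20T+7&(10+\sqrt2)/14&(5-3\sqrt2)/7
\end{array}
\]
\caption{The three configurations}\label{cases}
\end{table}

Let $S$ be obtained from $\widetilde Y$ by blowing up each $p_i$, each $q_j$, and the point of $D$ infinitely near to each $q_j$. Let $E_i$, $E_j'$ and $E_j''$ be the total transforms on $S$ of the exceptional curves, and let $A$ be the pullback of $\Oc_Y(\kappa)$. Put
$$U=\sum_iE_i,\qquad W=\sum_j(E_j'+E_j''),\qquad E=U+\tfrac12W.$$
The classes $A$, $U$ and $W$ are orthogonal, with squares $\delta$, $-r$ and $-2s$. We identify $D$ with its proper transform, so that
$$D=A-U-W=-K_S\qquad\hbox{and}\qquad D^2=-1.$$
Let $h=\Oc_Y(1)|_D$. The Picard group of the smooth locus of $Y$ is generated by $\Oc_Y(1)$. Hence any $\gamma\in\Pic(S)$ restricts to $D$ as
\begin{equation}\label{restriction}
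\gamma|_D=Nh-\sum_im_ip_i-\sum_jn_jq_j,\qquad\hbox{where }\sum_im_i=\gamma\cdot U\hbox{ and }\sum_jn_j=\gamma\cdot W,
\end{equation}
for some integers $N$, $m_i$ and $n_j$.

\begin{lem}\label{descend}
The constant $\wa(Z)$ is the infimum of $\kappa n/2m$ over all positive integers $m$ and $n$ such that $nA-2mE$ is effective.
\end{lem}

\begin{proof}
If a form $F$ of degree $d$ lies in $I(Z)^{(m)}$, then $(\prod_{\sigma\in G}\sigma F)^\kappa$ is an invariant form of degree $\kappa|G|d$ in $I(Z)^{(\kappa|G|m)}$. So in computing $\wa(Z)$ we may restrict to invariant forms whose degree is divisible by $\kappa$, and to even multiplicities. It is thus enough to show that
$$H^0(S,nA-2mE)=R^G_{\kappa n}\cap I(Z)^{(2m)}.$$
We have $H^0(S,nA)=R^G_{\kappa n}$, so we need only compare the local conditions. At $p_i$ they agree because $\pi$ is \'etale there. At $q_j$ the divisor $m(E_j'+E_j'')$ imposes membership in the complete ideal $(f^2,g)^m$. This ideal consists of the functions of weighted order at least $2m$, where $f$ and $g$ have weights $1$ and $2$. The initial forms of $\pi^*f$ and $\pi^*g$ are coprime, hence algebraically independent. So the weighted order of a function equals the multiplicity of its pullback.
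\end{proof}

We now define a real class $P$ and a quadratic form $\Phi$ by
$$P=\frac1\delta A-\frac{2\tau-1}rU-\frac{1-\tau}sW,\qquad \Phi(m,n)=\frac{(m+n)^2}\delta-\frac{m^2}r-\frac{n^2}{2s}.$$

\begin{prop}\label{main}
With notation as above, the following hold.
\begin{itemize}
\item[(a)] If $P$ is nef, then $\wa(Z)=\kappa\tau$.
\item[(b)] Let $C\subset S$ be a prime divisor with $P\cdot C<0$, and put $m=C\cdot U$ and $n=C\cdot W$. Then $C|_D$ is trivial, $m\ne0$, and $-2\le\Phi(m,n)<0$.
\end{itemize}
\end{prop}

\begin{proof}
Direct computation gives
$$P\cdot A=1,\qquad P\cdot E=\tau,\qquad P\cdot D=0,\qquad P^2=-\varphi(\tau)=0.$$
Let $V$ be the real span of $A$, $U$ and $W$. The orthogonal complement of $P$ in $V$ is spanned by $P$ and $D$, and it contains $\tau A-E$. Thus
\begin{equation}\label{zariski}
\tau A-E=c_1P+c_2D.
\end{equation}
Intersecting with $D$ and with $A$ gives $c_2=r+s-\delta\tau$ and $c_1=\delta(\tau-c_2)$. Both are positive by \eqref{ineq}.

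(a) If $nA-2mE$ is effective, then $0\le P\cdot(nA-2mE)=n-2m\tau$. Conversely, for rational $t>\tau$ the class
$$tA-E=(t-\tau)A+c_1P+c_2D$$
is big, so some multiple of it is effective. Now apply Lemma \ref{descend}.

(b) Since $P\cdot D=0$, we have $C\ne D$, so $b=C\cdot D\ge0$. Let $\gamma=C+bD$. Then $\gamma\cdot D=0$. By adjunction $C^2\ge b-2$, so
$$\gamma^2=C^2+b^2\ge b^2+b-2.$$
Put $m'=\gamma\cdot U$, $n'=\gamma\cdot W$, $d=\gamma\cdot A$ and $e=\gamma\cdot E$. Then $d=m'+n'$ and $e=m'+n'/2$, and $d\ge0$ because $A$ is nef. By \eqref{zariski} we have $\tau d-e=c_1P\cdot C<0$. Hence
$$e>\tau d\ge\tau'd.$$
The orthogonal projection of $\gamma$ to $V$ has square $\Phi(m',n')$, and $V^\perp$ is negative definite by the Hodge index theorem. Substituting $m'=2e-d$ and $n'=2(d-e)$, we obtain
$$\gamma^2\le\Phi(m',n')=-\Big(\frac4r+\frac2s\Big)(e-\tau d)(e-\tau'd)<0.$$
This forces $b=0$. So $C=\gamma$ is disjoint from $D$, we have $(m',n')=(m,n)$, and $-2\le\Phi(m,n)<0$. Finally, $m=0$ would give $e=d/2\le\tau d$, by \eqref{ineq}.
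\end{proof}

To compute the asymptotic resurgence we link $Z$ to a smaller set. When $s=2$, the class $\kappa h-\sum_ip_i-q_1-q_2$ on $D$ has degree $\delta-r-2=1$.

\begin{lem}\label{link}
Let $s=2$. Suppose that $\kappa h-\sum_{i=1}^rp_i-q_1-q_2$ is the class of a smooth point $p_0$ of $D$ which is free and different from $p_1,\dots,p_r$. Let $Z'$ be the set of preimages of $p_0$, $q_1$ and $q_2$.
\begin{itemize}
\item[(a)] If $Z'$ imposes independent conditions on forms of degree $\kappa-2$, then $\alpha(I(Z))=\kappa$.
\item[(b)] If every form of degree $\kappa-3$ which vanishes at all but one point of $Z'$ also vanishes at the remaining point, then $I(Z)_\kappa$ defines $Z$ as a scheme.
\end{itemize}
\end{lem}

\begin{proof}
Since $H^1(Y,\Oc_Y)=0$, the map $R^G_\kappa\to H^0(D,\kappa h)$ is surjective. So some invariant form of degree $\kappa$ cuts out the reduced divisor $p_0+\cdots+p_r+q_1+q_2$ on $D$. This form and the equation of $D$ define a complete intersection $\Gamma\subset\pr2$, which is the union of the fibers of $\pi$ over these points. Thus $\Gamma$ is reduced over the $p_i$ and has length $2$ at each point over $q_1$ or $q_2$. It follows that $Z$ and $Z'$ are residual in $\Gamma$. Theorem \ref{CB} with $t=\kappa-1$ now gives (a).

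For $o\in Z'$, let $Z_o$ be the scheme residual to $Z'\setminus\{o\}$ in $\Gamma$. It is the union of $Z$ and the component of $\Gamma$ at $o$. Every subscheme of $\Gamma$ strictly containing $Z$ contains some $Z_o$. The hypothesis of (b) says that
$$h^1(\Ic_{Z'\setminus\{o\}}(\kappa-3))=h^1(\Ic_{Z'}(\kappa-3))-1.$$
By Theorem \ref{CB} with $t=\kappa$, we get $I(Z_o)_\kappa\ne I(Z)_\kappa$. So the subscheme of $\Gamma$ defined by $I(Z)_\kappa$ contains no $Z_o$, and it therefore equals $Z$.
\end{proof}

In both of the remaining sections $D$ will be a rational curve whose only singularity is a node. We recall the description of $\Pic(D)$ in that case. Let $\xi$ be a coordinate on the normalization which takes the values $0$ and $\infty$ over the node. Then $\xi$ identifies the smooth locus of $D$ with $k^*$. The rule $\sum_ia_io_i\mapsto\prod_i\xi(o_i)^{a_i}$, for smooth points $o_i$, defines a homomorphism $\xi:\Pic(D)\to k^*$, and $(\deg,\xi):\Pic(D)\to\mathbb Z\times k^*$ is an isomorphism. In particular, each class of degree $1$ is the class of a unique smooth point.

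\section{Twelve Points with Rational Coordinates}\label{rational}

We treat characteristic $0$ first. Here one homomorphism from $\QQ^*$ to $\mathbb Z$ rules out every curve allowed by Proposition \ref{main}(b).

\begin{thm}\label{twelve}
Let $\Char(k)=0$, and let $Z$ consist of the twelve points \eqref{points}. Then
$$\wa(Z)=\frac{28+\sqrt{10}}9\qquad\hbox{and}\qquad\wrho(Z)=\frac{56-2\sqrt{10}}{43}.$$
\end{thm}

\begin{proof}
We use case I with $\epsilon=0$, so $w=z^2$. Let $B$ be the smooth conic
$$(x-5z)(y-5z)=24z^2,\qquad\hbox{that is,}\qquad xy+z^2=5z(x+y),$$
and let $B'$ be its reflection. Let $D\subset Y$ be the curve
$$(xy+w)^2=25w(x+y)^2.$$
It avoids the singular point $(0:0:1)$ of $Y$, and its pullback to $\pr2$ is $B+B'$. So $D$ is integral, with normalization $B$.

The curve $w=0$ meets $D$ only at the mirror points $q_1=(1:0:0)$ and $q_2=(0:1:0)$. At each of them the linear part of the equation of $D$ is a nonzero multiple of $w$. So $D$ is smooth there and tangent to the mirror direction. All other points of $D$ are free. The conics $B$ and $B'$ meet transversally at the four points $(1:0:0)$, $(0:1:0)$, $(1:-1:1)$ and $(-1:1:1)$, and the last two form an orbit. Hence the only singularity of $D$ is a node, at the image of that orbit.

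The function $t=x/z$ is a coordinate on $B$, and it takes the values $\pm1$ over the node. We may therefore take $\xi=(t+1)/(t-1)$. The five points of $Z$ with $z=1$ lie on $B$. Let $p_1,\dots,p_5$ be their images. We have
$$
\begin{array}{c|cc|ccccc}
&q_1&q_2&p_1&p_2&p_3&p_4&p_5\\
\hline
t&\infty&5&2&3&7&8&11\\
\xi&1&3/2&3&2&4/3&9/7&6/5
\end{array}
$$
Thus $Z$ arises as in Section \ref{orbits}, with $(\delta,r,s)=(8,5,2)$. Since $w$ cuts out $2q_1+2q_2$ on $D$, we also have $\xi(h)=\pm3/2$.

Let $\Omega:\QQ^*\to\mathbb Z$ be the homomorphism which sends every prime number to $1$. Then $\Omega\circ\xi$ is $0$ on $h$, $q_1$ and $q_2$, and it is $1$ on each $p_i$. By \eqref{restriction},
$$\Omega(\xi(\gamma|_D))=-\gamma\cdot U\qquad\hbox{for all }\gamma\in\Pic(S).$$
So a curve $C$ with $C|_D$ trivial has $C\cdot U=0$. By Proposition \ref{main}(b) the class $P$ is nef, and Proposition \ref{main}(a) gives $\wa(Z)=4\tau=(28+\sqrt{10})/9$.

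Now let $p_0$ be the smooth point of $D$ with class $4h-\sum_ip_i-q_1-q_2$. Since $\Omega(\xi(p_0))=-5$, it is different from the $p_i$ and the $q_j$, and in particular it is free. Let $(x_0:y_0:1)$ be its preimage on $B$. If $x_0=0$ then $\xi(p_0)=-1$, and if $y_0=0$ then $x_0=1/5$ and $\xi(p_0)=-3/2$. Both are impossible, so $x_0y_0\ne0$. Hence no three of the four points $(x_0:y_0:\pm1)$, $(1:0:0)$ and $(0:1:0)$ of $Z'$ are collinear. The hypotheses of both parts of Lemma \ref{link} therefore hold, and Lemma \ref{resurgence} gives $\wrho(Z)=1/\tau=(56-2\sqrt{10})/43$.
\end{proof}

\section{The Case of an Arbitrary Algebraically Closed Field}\label{arbitrary}

If $k=\overline{\mathbb F}_p$, then $k^*$ is a torsion group and there is no analogue of $\Omega$. We use the bound on $\Phi$ in Proposition \ref{main}(b) instead.

\begin{thm}\label{anyfield}
Let $k$ be any algebraically closed field.
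\begin{itemize}
\item[(a)] There is a set $Z$ of $15$ points of $\pr2(k)$ with $\wa(Z)=(32+\sqrt7)/9$.
\item[(b)] There is a set $Z$ of $24$ points of $\pr2(k)$ with $\wa(Z)=(30+3\sqrt2)/7$ and $\wrho(Z)=(10-\sqrt2)/7$.
\end{itemize}
\end{thm}

We start from the curve $D\subset Y$ given by
$$w^2+xyw=x^3y\quad\hbox{in case I},\qquad w^2+uvw=v^3\quad\hbox{in case II}.$$
In the chart $y=1$, respectively $u=1$, this is a nodal cubic in every characteristic. Outside that chart $D$ has a single point, at which both $D$ and $Y$ are smooth. We will move $D$ by automorphisms of $Y$. These preserve $\Oc_Y(1)$, and hence the class $h$.

After any such move, all but finitely many points of $D$ are free. Indeed, with finitely many exceptions the points of $Y$ which are not free lie on the image of one line, namely $2z+\epsilon x=0$ in case I and $x=y$ in case II. The map $\pi$ is injective on this line, so its image has no node and cannot be $D$.

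We need three lemmas. The first chooses the points, the second places the mirrors, and the third verifies the conditions of Lemma \ref{link}.

\begin{lem}\label{torsion}
There are infinite sets $\Sigma$ and $\Sigma'$ of smooth points of $D$ with the following property. Suppose that $p_1,\dots,p_r\in\Sigma$, that $q_1,\dots,q_s\in\Sigma'$, and that $Nh-\sum_im_ip_i-\sum_jn_jq_j$ is trivial in $\Pic(D)$. Then $\Phi(\sum_im_i,\sum_jn_j)$ does not lie in the interval $[-2,0)$.
\end{lem}

\begin{proof}
Choose a positive integer $c$ such that $c\Phi$ has integer coefficients. The polynomial $c\Phi(1,T)$ is not constant, so infinitely many primes divide its values at integers. Choose a prime $\ell>2c$ with $\ell\ne\Char(k)$, and an integer $\lambda$, such that $c\Phi(1,\lambda)\equiv0\pmod\ell$. Let $\zeta\in k^*$ have order $\ell$, and let $\mu\subset k^*$ be the group of roots of unity of order prime to $\ell$. The group $\mu$ is infinite.

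Since $h$ has positive degree, we can rescale the coordinate $\xi$ so that $\xi(h)=1$. Let
$$\Sigma=\{p\mid\xi(p)\in\zeta^{-\lambda}\mu\},\qquad\Sigma'=\{q\mid\xi(q)\in\zeta\mu\}.$$
Given a relation as in the statement, put $m=\sum_im_i$ and $n=\sum_jn_j$. Applying $\xi$ shows that $\zeta^{n-\lambda m}\in\mu$, so $n\equiv\lambda m\pmod\ell$. Therefore
$$c\Phi(m,n)\equiv m^2c\Phi(1,\lambda)\equiv0\pmod\ell.$$
But there is no multiple of $\ell$ in the interval $[-2c,0)$.
\end{proof}

\begin{example}
For $(\delta,r,s)=(6,3,2)$ we have $-12\Phi(m,n)=2m^2-4mn+n^2$. We can take $(\ell,\lambda)=(31,10)$, except in characteristic $31$, where $(41,19)$ will do.
\end{example}

\begin{lem}\label{move}
In case II there is a nonempty open set of pairs $(q_1,q_2)\in D\times D$ for which the following holds. After $D$ is moved by a suitable automorphism of $Y$, the points $q_1$ and $q_2$ become mirror points $q(a)$ and $q(b)$ with different $v$-coordinates, and $D$ is tangent to the mirror direction at both.
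\end{lem}

\begin{proof}
We work in the chart $u=1$. Consider two points with different $v$-coordinates, joined by a line of slope $s_0$, together with directions at these points of finite slopes $s_1$ and $s_2\ne s_0$. Put
$$\theta=\frac{s_1-s_0}{s_2-s_0}.$$
The maps $(v,w)\mapsto(a_1v+a_2,\ a_3w+a_4v+a_5)$ with $a_1a_3\ne0$ extend to automorphisms of $Y$, and they preserve $\theta$. By such a map we can move the points to $(0,0)$ and $(1,0)$ and make $s_2=1$, and then $s_1=\theta$. So any two such configurations with the same $\theta$ differ by an automorphism of $Y$.

For the points $q(a)$ and $q(b)$ with their mirror directions, Example \ref{mirrors} gives
$$\theta=-\frac{g_a(q(b))}{g_b(q(a))}=-\frac{1-a-2b}{1-2a-b}.$$
This holds on a nonempty open set of pairs $(a,b)$, because the $v$-coordinate $2a-3a^2$ of $q(a)$ is not constant in any characteristic. The right side is also never constant. Hence all but finitely many elements of $k$ occur as $\theta$ for a pair of mirror points.

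It remains to see that $\theta$ is not constant on pairs of points of $D$ with their tangent directions. It is defined and nonzero for a general pair, since a general chord is not a tangent. On the other hand, the tangent line at a general point $q_1$ meets $D$ transversally at one more point $q_2$, which is again a general point of $D$. For this pair $\theta$ is defined and equals $0$.
\end{proof}

\begin{lem}\label{residual}
In case II let $p_0$ be a free point in the chart $u=1$, and let $q_1=q(a)$ and $q_2=q(b)$. Suppose that these three points have different $v$-coordinates. Then the set $Z'$ of their preimages satisfies the hypotheses of both parts of Lemma \ref{link}.
\end{lem}

\begin{proof}
Let $O_0$, $O_1$ and $O_2$ be the orbits over $p_0$, $q_1$ and $q_2$. They have $6$, $3$ and $3$ points, whose coordinates we normalize by $u=1$. Let $(v_i,w_i)$ be the image of $O_i$, and put $F_i=v-v_iu^2$ and $H=w-w_0u^3$. The conic $F_i$ vanishes on $O_i$ and is a nonzero constant on each of the other two orbits. The ideal of $O_0$ is $(F_0,H)$. The points of $O_1$ are not collinear, since their determinant is $\pm(1-3a)^2$, and the same holds for $O_2$.

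Conics take arbitrary values on $O_1$, and the products of $F_1$ with linear forms take arbitrary values on $O_2$. So $O_1\cup O_2$ imposes independent conditions on conics. Quartics take arbitrary values on the complete intersection $O_0$, and the products of $F_0$ with conics take arbitrary values on $O_1\cup O_2$. So $Z'$ imposes independent conditions on quartics, which is the hypothesis of Lemma \ref{link}(a).

Now suppose that a cubic vanishes at every point of $Z'$ except one point $o$. If $o\in O_0$, then by symmetry there is such a cubic for each point of $O_0$. Since $O_1\cup O_2$ imposes independent conditions on cubics, $Z'$ would then impose $12$ independent conditions on a space of dimension $10$. So we may assume that $o\in O_2$. The cubic is then $LF_0+cH$ for some linear form $L$ and constant $c$. Because it vanishes on $O_1$, the form $L$ is constant on $O_1$, and so $L$ is a multiple of $u$. Thus the cubic is invariant. It vanishes at two points of $O_2$, hence also at $o$, which is a contradiction.
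\end{proof}

\begin{proof}[Proof of Theorem \ref{anyfield}]
For (a) we use case I with $\epsilon=1$ and $(r,s)=(7,1)$. Take $\Sigma$ and $\Sigma'$ as in Lemma \ref{torsion}. Choose a point $q_1\in\Sigma'$ in the chart $y=1$ at which $x$ gives a local parameter on $D$. This excludes only finitely many points. An automorphism $(x,w)\mapsto(x+a_1,\ w+a_2x+a_3)$ moves $q_1$ to the origin and its tangent line to $w=0$. By Example \ref{mirrors}, $q_1$ is now a mirror point at which $D$ is tangent to the mirror direction. Choose distinct free points $p_1,\dots,p_7\in\Sigma$.

For (b) we use case II with $(r,s)=(3,2)$, and again take $\Sigma$ and $\Sigma'$ as in Lemma \ref{torsion}. The set $\Sigma'\times\Sigma'$ is Zariski dense in $D\times D$. So we can choose $q_1,q_2\in\Sigma'$ and move $D$ as in Lemma \ref{move}. For smooth points $p_1,p_2,p_3$ of $D$, let $p_0$ be the smooth point with
$$p_0+p_1+p_2+p_3\sim6h-q_1-q_2.$$
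For $(p_1,p_2,p_3)$ in a nonempty open subset of $D^3$, the four points $p_i$ are distinct and free, and $p_0$ lies in the chart $u=1$ with $v$-coordinate different from those of $q_1$ and $q_2$. Choose such a triple in the dense set $\Sigma^3$.

In both cases we now have data as in Section \ref{orbits}. Suppose that some prime divisor $C$ has $P\cdot C<0$. By Proposition \ref{main}(b), $C|_D$ is trivial and $-2\le\Phi(C\cdot U,C\cdot W)<0$. In view of \eqref{restriction}, this contradicts Lemma \ref{torsion}. So $P$ is nef, and $\wa(Z)=\kappa\tau$ by Proposition \ref{main}(a). The stated values follow from Table \ref{cases}. In case (b), Lemmas \ref{residual}, \ref{link} and \ref{resurgence} also give $\wrho(Z)=1/\tau=(10-\sqrt2)/7$.
\end{proof}

\begin{rem}
For each of our sets $Z$, the algebra $\bigoplus_mI(Z)^{(m)}$ is not finitely generated. If it had finitely many generators, of degrees $d_i$ and multiplicities $m_i$, then $\wa(Z)$ would be the least of the ratios $d_i/m_i$ with $m_i>0$. Irrationality also shows that $\alpha(I(Z)^{(m)})$ is not a linear function of $m$ on any infinite arithmetic progression.
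\end{rem}

\begin{rem}\label{higher}
The same Waldschmidt constants occur for points of $\pr N$ for every $N\ge2$, with rational coordinates in the case of Theorem \ref{twelve}. To see this, let $Z\subset\mathbb A^{N-1}$ be finite. Let $T\subset\mathbb A^1$ have $n\ge\wa(Z)$ elements, and consider $Z\times T\subset\mathbb A^N$. Clearly $\wa(Z\times T)\le\wa(Z)$.

Conversely, suppose that $F\ne0$ has multiplicity at least $m$ at each point of $Z\times T$. Write $F=F_0\prod_{t\in T}(x_N-t)^{a_t}$, where no $x_N-t$ with $t\in T$ divides $F_0$. Choose $t$ with $a=a_t$ minimal. Restricting $F_0$ to $x_N=t$ shows that $\deg F_0\ge(m-a)\wa(Z)$. Hence
$$\deg F\ge(m-a)\wa(Z)+na\ge m\wa(Z),$$
and so $\wa(Z\times T)=\wa(Z)$.
\end{rem}

\begin{thebibliography}{KMM}

\bibitem[BDH]{BDH} T.\ Bauer, S.\ Di Rocco, B.\ Harbourne, J.\ Huizenga, A.\ Seceleanu and T.\ Szemberg, \emph{Negative curves on symmetric blowups of the projective plane, resurgences, and Waldschmidt constants}, Int.\ Math.\ Res.\ Not.\ (2019), 7459--7514.

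\bibitem[BH]{BH} C.\ Bocci and B.\ Harbourne, \emph{Comparing powers and symbolic powers of ideals}, J.\ Algebraic Geom.\ 19 (2010), 399--417.

\bibitem[CMR]{CMR} C.\ Ciliberto, R.\ Miranda and J.\ Ro\'e, \emph{Irrational nef rays at the boundary of the Mori cone for very general blowups of the plane}, preprint, 2022.

\bibitem[CHT]{CHT} S.\ D.\ Cutkosky, J.\ Herzog and N.\ V.\ Trung, \emph{Asymptotic behaviour of the Castelnuovo--Mumford regularity}, Compositio Math.\ 118 (1999), 243--261.

\bibitem[DGO]{DGO} E.\ D.\ Davis, A.\ V.\ Geramita and F.\ Orecchia, \emph{Gorenstein algebras and the Cayley--Bacharach theorem}, Proc.\ Amer.\ Math.\ Soc.\ 93 (1985), 593--597.

\bibitem[EGH]{EGH} D.\ Eisenbud, M.\ Green and J.\ Harris, \emph{Cayley--Bacharach theorems and conjectures}, Bull.\ Amer.\ Math.\ Soc.\ 33 (1996), 295--324.

\bibitem[GHM]{GHM} A.\ V.\ Geramita, B.\ Harbourne and J.\ Migliore, \emph{Classifying Hilbert functions of fat point subschemes in $\pr2$}, Collect.\ Math.\ 60 (2009), 159--192.

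\bibitem[GHV]{GHV} E.\ Guardo, B.\ Harbourne and A.\ Van Tuyl, \emph{Asymptotic resurgences for ideals of positive dimensional subschemes of projective space}, Adv.\ Math.\ 246 (2013), 114--127.

\bibitem[H1]{H1} B.\ Harbourne, \emph{Complete linear systems on rational surfaces}, Trans.\ Amer.\ Math.\ Soc.\ 289 (1985), 213--226.

\bibitem[H2]{H2} B.\ Harbourne, \emph{Asymptotics of linear systems, with connections to line arrangements}, Banach Center Publ.\ 116 (2018), 87--135.

\bibitem[It]{It} Ito, \emph{Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies}, arXiv:2612.12634.

\bibitem[KMM]{KMM} Y.\ Kawamata, K.\ Matsuda and K.\ Matsuki, \emph{Introduction to the minimal model problem}, Adv.\ Stud.\ Pure Math.\ 10 (1987), 283--360.

\bibitem[LU]{LU} A.\ Laface and L.\ Ugaglia, \emph{Irrational Seshadri constants from dihedral orbits}, preprint, 2026.

\bibitem[Ma]{Ma} Matsumoto, \emph{Elementary proof of Nagata's inequality for plane curves in arbitrary characteristic}, arXiv:2612.18883.

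\bibitem[Mc]{Mc} C.\ T.\ McMullen, \emph{Dynamics on blowups of the projective plane}, Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ 105 (2007), 49--89.

\bibitem[Na]{Na} M.\ Nagata, \emph{On the 14-th problem of Hilbert}, Amer.\ J.\ Math.\ 81 (1959), 766--772.

\bibitem[OAI]{OAI} OpenAI, \emph{Nagata's conjecture for plane curves}, preprint, September 23, 2026, github.com/openai/math.

\bibitem[Te]{Te} J.\ Tevelev, \emph{On OpenAI's proof of the Nagata conjecture}, arXiv:2610.30050.

\bibitem[To]{To} B.\ Totaro, \emph{Hilbert's 14th problem over finite fields and a conjecture on the cone of curves}, Compos.\ Math.\ 144 (2008), 1176--1198.

\bibitem[W]{W} M.\ Waldschmidt, \emph{Propri\'et\'es arithm\'etiques de fonctions de plusieurs variables II}, Lecture Notes in Math.\ 578, Springer, 1977, 108--135.

\end{thebibliography}

\end{document}
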